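\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[text={17cm,24cm}]{geometry}

\newcommand{\CH}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}
\newtheorem*{crossingLemma}{Lemma~\ref{lem:crossing}}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Structure and recognition of connected-domishold graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is connected-domishold if its connected dominating sets are the $0/1$ solutions of one linear inequality with non-negative coefficients. Chiarelli and Milani\v c characterized the graphs all of whose induced subgraphs have this property, and left open the complexity of recognizing the property itself. We treat the whole class, with no assumption on induced subgraphs. We prove that the minimal cutsets of an $n$-vertex connected-domishold graph are described by at most $n$ laminar families, and that the graph has fewer than $2n^2$ minimal cutsets and minimal connected dominating sets altogether. The quadratic order is optimal for each of the two numbers. It follows that connected-domishold graphs can be recognized in polynomial time, and that the weighted connected dominating set problem is polynomially solvable on all of them. We also strengthen the theorem of Chiarelli and Milani\v c by two further characterizations of the hereditary case, which we can then recognize in time $\OO(n(n+m))$, where $m$ is the number of edges.

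\medskip
\noindent{\bf Math.~Subj.~Class.}~(2020): 05C69, 05C75, 05C65, 05C85
\end{abstract}

\section{Introduction}

\subsection{Background}

Several graph classes are defined by asking that a natural family of vertex sets be described by a single linear inequality. Independent sets lead to the threshold graphs of Chv\'atal and Hammer~\cite{CH77}, dominating sets to the domishold graphs of Benzaken and Hammer~\cite{BH78}, and total dominating sets to the total domishold graphs~\cite{CM13}. All three classes can be recognized in polynomial time. One reason is that each family is governed by an explicit hypergraph of polynomial size, formed by the edges, the closed neighborhoods, or the open neighborhoods. To such a hypergraph one can apply the thresholdness test of Peled and Simeone~\cite{PS85}.

Chiarelli and Milani\v c~\cite{CM} introduced the corresponding class for connected dominating sets, the \emph{connected-domishold} graphs. Here the governing hypergraph consists of the minimal cutsets~\cite{KLMN}, and in a general graph it can have exponential size. The main theorem of~\cite{CM} (Theorem~5.4 there) concerns graphs in which \emph{every induced subgraph} is connected-domishold. It identifies them as the chordal graphs that avoid an explicit list of induced subgraphs. For these graphs it yields a polynomial time recognition algorithm, an $\OO(n^2)$ bound on the number of minimal connected dominating sets, and a polynomial time algorithm for the weighted connected dominating set problem. The $1$-Sperner hypergraphs that appear in that theorem were studied further by Boros, Gurvich, and Milani\v c~\cite{BGM1,BGM2}.

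\subsection{Aims and motivation}

Our aim is to obtain these three conclusions without the hypothesis on induced subgraphs. That hypothesis is very restrictive. Attaching a pendant vertex to each vertex of any connected graph produces a connected-domishold graph, so no induced subgraph is forbidden in the full class.

To the best of our knowledge, the strongest results beyond the hereditary case are also those of~\cite{CM}. The quadratic bound is proved there for chordal connected-domishold graphs. The two algorithmic problems are solved within graph classes having polynomially many minimal vertex separators, and the complexity of recognition for general graphs is left open~\cite[Section~6]{CM}. There are two obstacles to extending that method. A connected-domishold graph can have exponentially many minimal vertex separators~\cite[Remark~6.9]{CM}. Moreover, Brosse et al.~\cite{BDKLUW} have since shown that the minimal cutsets of a graph cannot be listed in output-polynomial time unless $\mathsf{P}=\NP$. We avoid both obstacles by showing that the linear inequality itself limits the ways in which two minimal cutsets can cross.

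\subsection{The definition}

A set $D$ of vertices is a \emph{connected dominating set} (\emph{CD set}) if it induces a connected subgraph and each vertex outside $D$ has a neighbor in $D$.

\begin{definition}[Chiarelli and Milani\v c~\cite{CM}]
A \emph{CD structure} of a graph $G=(V,E)$ is a pair $(w,t)$, with $w:V\to\mathbb{R}_{\ge0}$ and $t\in\mathbb{R}_{\ge0}$, such that the CD sets of $G$ are exactly the sets $D\subseteq V$ with $w(D):=\sum_{v\in D}w(v)\ge t$. A graph is \emph{connected-domishold} (\emph{CD}) if it has a CD structure, and \emph{hereditarily CD} if all its induced subgraphs are CD.
\end{definition}

Complete graphs are CD, with $w\equiv1$ and $t=1$. So are disconnected graphs, with $w\equiv0$ and $t=1$. Only connected non-complete graphs therefore need attention.

\subsection{Overview of results}

Throughout, $n$ and $m$ denote the numbers of vertices and edges. Our results fall into three parts.

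\begin{enumerate}[1)]
\item {\bf The general case.}

Our main result, Theorem~\ref{thm:main}, applies to every connected non-complete CD graph. Order the vertices by non-increasing weight. Then the decision tree that tests, in this order, whether a set contains a cutset has at most $2n-5$ internal nodes on each level, because these nodes correspond to the members of a laminar family. Hence the graph has fewer than $2n^2$ minimal cutsets and minimal CD sets in total. Each of the two numbers can be $\Omega(n^2)$; we do not determine the best constants. The theorem needs only that the hypergraph of minimal cutsets be $2$-asummable, which is strictly weaker than the graph being CD.

\item {\bf The hereditary case.}

Theorem~\ref{thm:hereditary} adds two equivalent conditions to~\cite[Theorem~5.4]{CM}. One relaxes $2$-asummability to regularity. The other is a condition on pairs of minimal vertex separators of a chordal graph. The proof is a short argument with clique trees, and it does not use the Diamond Lemma of~\cite{CM}.

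\item {\bf Algorithmic aspects.}

Whether an arbitrary graph is CD can be decided in polynomial time (Theorem~\ref{thm:recognition}), which settles the problem left open in~\cite{CM}. The weighted connected dominating set problem is polynomially solvable on all CD graphs, even if no CD structure is given (Theorem~\ref{thm:WCDS}). Hereditarily CD graphs can be recognized in time $\OO(n(n+m))$ (Theorem~\ref{thm:her-recognition}), whereas the algorithm in~\cite{CM} examines the $8$-vertex induced subgraphs.
\end{enumerate}

\noindent{\bf Structure of the paper.} Section~\ref{sec:prelim} collects notation and known facts, and Section~\ref{sec:orderings} introduces regular orderings and decision trees. Section~\ref{sec:main} contains the main theorem and examples of its sharpness. The hereditary case is treated in Section~\ref{sec:hereditary} and the algorithms in Section~\ref{sec:algo}. The main theorem rests on a lemma about crossing cutsets, whose proof occupies Section~\ref{sec:proof}.

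\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are finite and simple. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$, and we identify a component with its vertex set. By $N(X)$ we denote the set of vertices outside $X$ with a neighbor in $X$.

A set $S$ is a \emph{cutset} of $G$ if $G-S$ is disconnected, and a \emph{minimal cutset} if, in addition, no proper subset of $S$ is a cutset. A \emph{minimal vertex separator} is a set that, for some two non-adjacent vertices $u$ and $v$, is inclusion-minimal among the sets whose deletion leaves $u$ and $v$ in different components. Minimal cutsets are minimal vertex separators.

\begin{proposition}[Kant\'e et al.~\cite{KLMN}]\label{prop:KLMN}
The CD sets of a connected non-complete graph are exactly the vertex sets that meet all its minimal cutsets.
\end{proposition}

A minimal cutset $T$ \emph{crosses} a minimal cutset $S$ if $T$ meets at least two components of $G-S$. This notion and the next lemma, which shows that crossing is symmetric, are standard for minimal vertex separators; see~\cite{PS97}.

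\begin{lemma}\label{lem:full}
Let $S$ and $T$ be minimal cutsets of a connected graph $G$.
\begin{enumerate}[(a)]
\item Every component $A$ of $G-S$ satisfies $N(A)=S$.
\item If $T$ crosses $S$, then $S$ meets every component of $G-T$, and $T$ meets every component of $G-S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $N(A)$ is a cutset contained in $S$, which gives (a). For (b), take two vertices of $T$ in different components of $G-S$, and a component $B$ of $G-T$. By (a), the two vertices are joined by a path with interior in $B$. This path meets $S$, so $S$ meets $B$. In particular $S$ crosses $T$, and the other assertion follows by exchanging $S$ and $T$.
\end{proof}

A graph is \emph{chordal} if all its induced cycles are triangles. A \emph{clique tree} of a graph is a tree on its maximal cliques in which the cliques containing any given vertex form a subtree. The \emph{label} of a tree edge $QQ'$ is $Q\cap Q'$.

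\begin{lemma}[see Blair and Peyton~\cite{BP93}]\label{lem:clique-tree}
Every connected chordal graph $G$ has a clique tree, and the following hold.
\begin{enumerate}[(a)]
\item The labels are exactly the minimal vertex separators of $G$.
\item Let $L$ and $R$ be the unions of the cliques on the two sides of a tree edge with label $U$. Then $L\cap R=U$, and no edge of $G$ joins $L\setminus U$ to $R\setminus U$.
\item The tree has at most $n$ nodes, and its labels have total size $\OO(n+m)$. Chordality can be tested, and a clique tree with its labels computed, in time $\OO(n+m)$.
\end{enumerate}
\end{lemma}

\subsection{Hypergraphs}

Let $G=(V,E)$ be a connected graph. Its \emph{cutset hypergraph} $\CH(G)$ has vertex set $V$ and the minimal cutsets of $G$ as hyperedges. We call a set $X\subseteq V$ \emph{large} if it contains a cutset, and \emph{small} otherwise. If $G$ is not complete, Proposition~\ref{prop:KLMN} says that
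\begin{equation}\label{eq:small}
X\text{ is small}\iff V\setminus X\text{ is a CD set.}
\end{equation}
If moreover $(w,t)$ is a CD structure of $G$, then
\begin{equation}\label{eq:weights}
X\text{ is large}\iff w(X)>w(V)-t.
\end{equation}

Let $\chi^X$ denote the characteristic vector of $X$. The hypergraph $\CH(G)$ is \emph{$2$-asummable} if there are no large sets $X_1,X_2$ and small sets $Y_1,Y_2$, not necessarily distinct, with
\begin{equation}\label{eq:asummable}
\chi^{X_1}+\chi^{X_2}\le\chi^{Y_1}+\chi^{Y_2}.
\end{equation}
The usual definition has equality in~\eqref{eq:asummable}. The two versions agree, since subsets of small sets are small. The hypergraph is \emph{$1$-Sperner}~\cite{BGM1} if $\min\{|S\setminus T|,|T\setminus S|\}=1$ for all distinct hyperedges $S$ and $T$.

\begin{proposition}[{Chiarelli and Milani\v c~\cite[Corollary~3.5]{CM}}]\label{prop:CM}
If $\CH(G)$ is $1$-Sperner, then $G$ is CD. If $G$ is CD, then $\CH(G)$ is $2$-asummable.
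\end{proposition}

Both converses fail~\cite[Section~4.1]{CM}.

A family of sets is \emph{laminar} if any two members are disjoint or comparable under inclusion. We use the well-known fact that a laminar family of non-empty subsets of a $k$-element set, $k\ge1$, has at most $2k-1$ members.

\section{Connected-domishold graphs via orderings and decision trees}\label{sec:orderings}

Given an ordering of the vertices, we write $u\prec v$ if $u$ comes before $v$. The following notion and Lemma~\ref{lem:regular} are classical in the theory of Boolean functions; see~\cite[Chapters~8 and~9]{CH11}.

\begin{definition}
An ordering of the vertices of a connected graph is \emph{regular} if $X-v+u$ is large whenever $X$ is large, $v\in X$, $u\notin X$, and $u\prec v$.
\end{definition}

Say that $v$ \emph{beats} $u$ if, for some $Y\subseteq V\setminus\{u,v\}$, the set $Y+v$ is large and $Y+u$ is small. An ordering is regular exactly when no vertex beats an earlier one. By~\eqref{eq:weights}, sorting the vertices of a CD graph by non-increasing weight gives a regular ordering.

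\begin{lemma}\label{lem:regular}
If $G$ is connected and $\CH(G)$ is $2$-asummable, then $G$ has a regular ordering.
\end{lemma}

\begin{proof}
Two vertices cannot beat each other, since the four sets involved would satisfy~\eqref{eq:asummable}. So if $v$ beats $u$, then $v$ lies in strictly more large sets than $u$. It suffices to sort the vertices by non-increasing number of large sets containing them.
\end{proof}

For the rest of the section, $G=(V,E)$ is connected and not complete. The next lemma translates an exchange of vertices into a statement about the graph.

\begin{lemma}\label{lem:cut-vertex}
Let $S$ be a minimal cutset of $G$ and let $z\in S$.
\begin{enumerate}[(a)]
\item The graph $G'=G-(S-z)$ is connected. If $y\notin S$ and $S-z+y$ is large, then $y$ is a cut vertex of $G'$.
\item The vertex $z$ is not the last vertex of any regular ordering of $G$.
\end{enumerate}
\end{lemma}

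\begin{proof}
(a) By Lemma~\ref{lem:full}, $z$ has a neighbor in every component of $G-S$, so $G'$ is connected. Put $D=V(G')-y$. The vertex $y$ has a neighbor in $D$, and every vertex of $S-z$ has a neighbor in a component of $G-S$ that avoids $y$. Thus $D$ is dominating. By~\eqref{eq:small} it is not a CD set, so $G'-y$ is disconnected.

(b) The graph $G'$ has at least two vertices that are not cut vertices. Let $y\ne z$ be one of them. By (a), $S-z+y$ is small, so $z$ beats $y$.
\end{proof}

Now fix any ordering $v_1,\dots,v_n$ of $V$ and put $V_i=\{v_1,\dots,v_i\}$. A pair $(i,P)$ with $P\subseteq V_i$ is \emph{undecided} if $P$ is small and $P\cup(V\setminus V_i)$ is large. The pair $(0,\emptyset)$ is undecided, and no pair $(n,P)$ is.

\begin{definition}
The \emph{decision tree} of the ordering has root $(0,\emptyset)$. An undecided node $(i,P)$ has the two children $(i+1,P)$ and $(i+1,P+v_{i+1})$, and all other nodes are leaves. The \emph{level} of $(i,P)$ is $i$. A leaf $(i,P)$ is \emph{positive}, with \emph{value} $P$, if $P$ is large. Otherwise it is \emph{negative}, with \emph{value} $V_i\setminus P$.
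\end{definition}

Comparing a leaf at level $i$ with its undecided parent shows the following. If the leaf is positive with value $S$, then $v_i\in S$, the set $S$ is large, and $S-v_i$ is small. If it is negative with value $D$, then $v_i\in D$, the set $D$ is a CD set, and $D-v_i$ is not. In both cases $v_i$ is the last vertex of the value, so distinct leaves of the same sign have distinct values. We call a positive leaf \emph{minimal} if its value is a minimal cutset, and a negative leaf \emph{minimal} if its value is a minimal CD set.

\begin{lemma}\label{lem:tree}
For every ordering, the following hold.
\begin{enumerate}[(a)]
\item Each minimal cutset is the value of a positive leaf, and each minimal CD set is the value of a negative leaf.
\item If a leaf at level $i$ is not minimal, then $v_i$ beats an earlier vertex. In particular, all leaves are minimal if the ordering is regular.
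\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $X\subseteq V$ determines a unique leaf of the form $(i,X\cap V_i)$, and this leaf is positive exactly when $X$ is large. If $X$ is a minimal cutset, the value of the leaf is a large subset of $X$, so it equals $X$. If $V\setminus X$ is a minimal CD set, the value is a CD set contained in $V\setminus X$, so it equals $V\setminus X$.

(b) Suppose that the leaf is positive with value $S$, and that $S-u$ is large for some $u\in S$. Then $u\prec v_i$, and $Y=S-u-v_i$ shows that $v_i$ beats $u$. Suppose that the leaf is negative with value $D$, and that $D-u$ is a CD set for some $u\in D$. Then again $u\prec v_i$, and $Y=V\setminus D$ shows that $v_i$ beats $u$.
\end{proof}

\section{The general case}\label{sec:main}

A hereditarily CD graph is chordal, so its minimal cutsets are cliques and never cross. In a general CD graph they do cross (see Example~\ref{exa:ring}). The following lemma takes the place of chordality.

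\begin{lemma}[Crossing Lemma]\label{lem:crossing}
Let $G$ be a connected graph such that $\CH(G)$ is $2$-asummable, and fix a regular ordering. Let $S$ and $T$ be crossing minimal cutsets such that the last vertex of $T$ belongs to $S$. Then all components of $G-T$, except possibly one, are contained in $S$.
\end{lemma}

We prove it in Section~\ref{sec:proof}, and use it now to derive our main result. By Proposition~\ref{prop:CM} and Lemma~\ref{lem:regular}, the theorem applies to every connected non-complete CD graph.

\begin{theorem}\label{thm:main}
Let $G$ be a connected non-complete graph such that $\CH(G)$ is $2$-asummable, and let $v_1,\dots,v_n$ be a regular ordering. For each minimal cutset $S$, choose a component $K(S)$ of $G-S$ that does not contain $v_n$. Then:
\begin{enumerate}
\item If $S$ and $T$ are minimal cutsets and the last vertex of $T$ belongs to $S$, then $K(S)$ and $K(T)$ are disjoint or comparable. In particular, the minimal cutsets with a given last vertex are the neighborhoods of the members of a laminar family.
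\item The decision tree has at most $2n-5$ undecided nodes on each level.
\item The total number of minimal cutsets and minimal CD sets of $G$ is less than $2n^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cut-vertex}(b), no minimal cutset $S$ contains $v_n$. Let $C(S)$ be the component of $G-S$ that contains $v_n$. By Lemma~\ref{lem:full}, we have $N(K(S))=N(C(S))=S$.

For statement 1, suppose first that $S$ and $T$ cross. The component $C(T)$ is not contained in $S$, because $v_n\notin S$. By the Crossing Lemma, $K(T)\subseteq S$. Hence $K(T)$ is disjoint from $K(S)$.

Suppose next that $S$ and $T$ do not cross, and that $K(S)$ and $K(T)$ intersect but are incomparable. The connected set $K(S)$ has vertices both inside and outside $K(T)$, so it meets $N(K(T))=T$. As $T$ does not cross $S$, it follows that $T$ avoids $C(S)$. Thus $C(S)$ is a connected set in $G-T$ containing $v_n$, that is, $C(S)\subseteq C(T)$. Symmetrically, $C(T)\subseteq C(S)$. Therefore $S=N(C(S))=N(C(T))=T$, and $K(S)=K(T)$, a contradiction.

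For statement 2, fix a level $i$ that has an undecided node. Starting from an undecided node $(i,P)$, keep moving to the child that adds the next vertex. Since $P\cup(V\setminus V_i)$ is large, we arrive at a positive leaf. Its value has the form
\[
S_P=P\cup\{v_{i+1},\dots,v_{j(P)}\}\qquad\text{with } j(P)>i,
\]
and it is a minimal cutset by Lemma~\ref{lem:tree}(b). In particular $v_{i+1}\neq v_n$. If $(i,P)$ and $(i,P')$ are undecided nodes with $j(P')\le j(P)$, then the last vertex of $S_{P'}$ belongs to $S_P$. By statement 1, the sets $K(S_P)$ form a laminar family of non-empty subsets of $V\setminus\{v_{i+1},v_n\}$. They are pairwise distinct, because $P=N(K(S_P))\cap V_i$. So there are at most $2(n-2)-1=2n-5$ of them.

For statement 3, note that undecided nodes occur only on levels $0,\dots,n-1$, and that each has two children. The tree therefore has at most $n(2n-5)+1<2n^2$ leaves. Now apply Lemma~\ref{lem:tree}(a).
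\end{proof}

The theorem replaces the $2^n$ conditions in the definition of a CD structure by quadratically many. To an ordering we associate the following linear system in the non-negative unknowns $t$ and $w(v)$, $v\in V$:
\begin{equation}\label{eq:LP}
\begin{aligned}
w(D)&\ge t &&\text{for every value $D$ of a negative leaf,}\\
w(V\setminus S)&\le t-1 &&\text{for every value $S$ of a positive leaf.}
\end{aligned}
\end{equation}

\begin{corollary}\label{cor:characterization}
For a connected non-complete graph $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is connected-domishold.
\item System~\eqref{eq:LP} is feasible for every ordering.
\item For some ordering, system~\eqref{eq:LP} has fewer than $2n^2$ inequalities and is feasible.
\end{enumerate}
Moreover, every solution of~\eqref{eq:LP} is a CD structure of $G$.
\end{corollary}

\begin{proof}
A sufficiently large multiple of a CD structure satisfies~\eqref{eq:LP}. This gives $1\Rightarrow2$ and, by Theorem~\ref{thm:main} and Lemma~\ref{lem:tree}(b), also $1\Rightarrow3$. Conversely, by Lemma~\ref{lem:tree}(a) and Proposition~\ref{prop:KLMN}, every CD set contains the value of a negative leaf, and every other set avoids the value of a positive leaf. So every solution of~\eqref{eq:LP} is a CD structure.
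\end{proof}

\subsection{Examples related to Theorem~\ref{thm:main}}

Some hypothesis on $\CH(G)$ is needed, since a general graph can have exponentially many minimal cutsets (see~\cite{BDKLUW}). Among CD graphs, the quadratic order is attained by each of the two quantities in statement 3. For minimal CD sets this is known: there are hereditarily CD graphs with $2q$ vertices and at least $\binom q2$ minimal CD sets~\cite[Remark~6.8]{CM}. For minimal cutsets one has to leave the chordal graphs, which have fewer than $n$ of them by Lemma~\ref{lem:clique-tree}.

\begin{example}\label{exa:ring}
Take a cycle of length $q\ge4$ and, for each of its edges, add a new vertex adjacent to the two ends of that edge. The resulting graph has $n=2q$ vertices. Any two vertices of the cycle form a cutset, while any $q-1$ of them form a CD set. Hence weight $1$ on the cycle, weight $0$ elsewhere, and $t=q-1$ give a CD structure. The minimal cutsets are the pairs of cycle vertices, and there are $\binom q2=n(n-2)/8$ of them. Two such pairs cross whenever they alternate along the cycle.
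\end{example}

The example also shows that the linear order in statement 2 is optimal. We leave the leading constant open.

\begin{question}
Does every $n$-vertex CD graph have at most $(1/8+o(1))n^2$ minimal cutsets?
\end{question}

\section{The hereditary case}\label{sec:hereditary}

We first describe the forbidden graphs of~\cite{CM}. Start with two disjoint triangles $pab$ and $qcd$. The graph $F_1$ is obtained by adding the edges $ac$, $bc$, and $bd$, and $F_2$ by adding the edge $ad$ as well. For $\ell\ge1$, the graph $H_\ell$ is obtained from the two triangles by adding a path $u_1\dots u_\ell$ on new vertices, together with the edges $u_1a$, $u_1b$, $u_\ell c$, and $u_\ell d$. Put $\mathcal F=\{F_1,F_2,H_1,H_2,\dots\}$.

Consider two distinct edges of a clique tree, with labels $S$ and $T$, and the tree path that begins with one and ends with the other. Every label on this path contains $S\cap T$. We call the pair of edges \emph{tight} if some label on the path, possibly $S$ or $T$, is contained in $(S\cap T)+v$ for some $v\in S\cup T$.

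\begin{lemma}\label{lem:tight}
In a clique tree of a connected $\mathcal F$-free chordal graph $G$, every pair of edges is tight.
\end{lemma}

\begin{proof}
Suppose that the first and last edges of a tree path $Q_0,\dots,Q_k$ form a pair that is not tight. Put
\[
U_j=Q_{j-1}\cap Q_j,\qquad Z=U_1\cap U_k,\qquad W_j=U_j\setminus Z .
\]
Then every $W_j$ is non-empty, and if $W_j=\{u\}$, then $u\notin U_1\cup U_k$. Let $L_j\supseteq Q_{j-1}$ and $R_j\supseteq Q_j$ be the sets that Lemma~\ref{lem:clique-tree}(b) associates with the $j$th edge. The sets $L_j$ increase with $j$, and the sets $R_j$ decrease. Choose $p_j\in Q_{j-1}\setminus Q_j$ and $q_j\in Q_j\setminus Q_{j-1}$. Both are adjacent to all of $U_j$, and we have $p_j\notin R_j$ and $q_j\notin L_j$.

\medskip
\noindent\textit{Case 1: $|W_j|\ge2$ for all $j$.}

Since $W_1\cap W_k=\emptyset$, we can choose $i<j$ with $W_i\cap W_j=\emptyset$ and $j-i$ minimum. Take $b\in W_i\cap W_{j-1}$ and $c\in W_{i+1}\cap W_j$. These exist trivially if $j=i+1$, and by minimality otherwise. Take also $a\in W_i-b$ and $d\in W_j-c$. Then $a,b,c\in Q_i$ and $b,c,d\in Q_{j-1}$, so $abc$ and $bcd$ are triangles. The vertices $c,d,q_j$ lie in $R_i\setminus U_i$, so they are distinct from and non-adjacent to $p_i$. Likewise, $a$ and $b$ are distinct from and non-adjacent to $q_j$. Hence $\{p_i,a,b,c,d,q_j\}$ induces $F_1$ or $F_2$, a contradiction.

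\medskip
\noindent\textit{Case 2: $|W_j|=1$ for some $j$.}

Let $i$ and $j$ be the smallest and the largest such index, with $W_i=\{u\}$ and $W_j=\{u'\}$. As $u\notin U_1$, there is a largest $g<i$ with $u\notin U_g$. Then $u\in U_{g+1}\subseteq Q_g$. Take distinct $a,b\in W_g$. The vertex $u$ is adjacent to $a$ and $b$. It is not adjacent to $p_g$, since $u\in R_g\setminus U_g$. Moreover $p_g,a,b\in L_i\setminus U_i$, because $U_i=Z+u$. Symmetrically, there are $h>j$ and distinct $c,d\in W_h$ such that $u'$ is adjacent to $c$ and $d$ but not to $q_h$, and $q_h,c,d\in R_j\setminus U_j$. Since $R_j\setminus U_j\subseteq R_i\setminus U_i$, the triangles $p_gab$ and $q_hcd$ are disjoint, and no edge joins them.

The set $M=W_i\cup\dots\cup W_j$ induces a connected graph, since consecutive sets in this union are non-empty and lie in a common clique. We have $M\subseteq R_i\cap L_j$, $M\cap U_i=\{u\}$, and $M\cap U_j=\{u'\}$. So $M$ avoids both triangles, only $u$ has neighbors in the first, and only $u'$ has neighbors in the second. The two triangles and a shortest $u,u'$-path within $M$ therefore induce some $H_\ell$, a contradiction.
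\end{proof}

The equivalence of items 1--4 below is the main theorem of Chiarelli and Milani\v c~\cite[Theorem~5.4]{CM}. Items 5 and 6 are new, and item 7 restates item 6 in a form suited to computation. Restricting to connected graphs loses nothing, since a graph is hereditarily CD exactly when all its components are.

\begin{theorem}\label{thm:hereditary}
For a connected graph $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is hereditarily CD.
\item Every connected induced subgraph of $G$ has a $1$-Sperner cutset hypergraph.
\item Every connected induced subgraph of $G$ has a $2$-asummable cutset hypergraph.
\item $G$ is chordal and $\mathcal F$-free.
\item Every connected induced subgraph of $G$ has a regular ordering.
\item $G$ is chordal, and for any two minimal vertex separators $S$ and $T$ there is a vertex $v\in S\cup T$ such that every path from $S$ to $T$ meets $(S\cap T)+v$.
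\item $G$ is chordal, and in some (equivalently, every) clique tree of $G$ all pairs of edges are tight.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:CM} gives $2\Rightarrow1\Rightarrow3$, and Lemma~\ref{lem:regular} gives $3\Rightarrow5$.

For $5\Rightarrow4$, consider a member of $\mathcal F$ with its vertices named as above, or a cycle of length at least four with consecutive vertices $a,c,b,d$. In either graph, $\{a,b\}$ and $\{c,d\}$ are large, while $\{a,c\}$ and $\{b,d\}$ are small. (These are the sets used in~\cite{CM} to refute $2$-asummability.) Thus $b$ and $c$ beat each other, and no ordering is regular.

By Lemma~\ref{lem:tight}, item 4 implies item 7 for every clique tree. Item 7 for some clique tree implies item 6. Indeed, the case $S=T$ is trivial. Otherwise $S$ and $T$ are the labels of two tree edges, and by Lemma~\ref{lem:clique-tree}(b) every path from $S$ to $T$ meets each label on the tree path joining these edges.

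For $6\Rightarrow4$, suppose that $G$ has an induced subgraph $F\in\mathcal F$. The set $(V(G)\setminus V(F))\cup\{a,b\}$ separates $p$ from $q$. Let $S$ be a minimal subset of it that does so. Since $F-a$ and $F-b$ are connected, $S\cap V(F)=\{a,b\}$. In the same way we find a minimal vertex separator $T$ with $T\cap V(F)=\{c,d\}$. For any $v\in S\cup T$, the set $(S\cap T)+v$ contains at most one vertex of $F$, and that vertex is one of $a,b,c,d$. The rest of $F$ is connected and meets both $S$ and $T$. This contradicts item 6.

It remains to prove $4\Rightarrow2$. Item 4 passes to connected induced subgraphs, so it suffices to show that $\CH(G)$ is $1$-Sperner. If it is not, there are minimal cutsets $S$ and $T$ with $|S\setminus T|\ge2$ and $|T\setminus S|\ge2$. We already know that item 6 holds; let $v$ be the vertex it provides. Then $(S\cap T)+v$ separates a vertex of $S$ from a vertex of $T$. It is thus a cutset properly contained in $S$ or in $T$, a contradiction.
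\end{proof}

\section{Algorithmic aspects via decision trees}\label{sec:algo}

\subsection{The recognition problems}

Theorem~\ref{thm:main} bounds the decision tree of a regular ordering, but such an ordering is not part of the input. We start from an arbitrary ordering and correct it whenever a non-minimal leaf appears. This approach is familiar from the identification of $2$-monotonic Boolean functions by membership queries, due to Boros, Hammer, Ibaraki, and Kawakami~\cite{BHIK} and to Makino and Ibaraki~\cite{MI}. Their algorithms are polynomial in the size of the output, so they too could be combined with Theorem~\ref{thm:main}. We give a direct argument.

\begin{lemma}\label{lem:algorithm}
Given a connected non-complete graph $G$, one can in time $\OO(n^4m)$ either conclude correctly that $\CH(G)$ is not $2$-asummable, or compute an ordering and its decision tree such that the tree has fewer than $2n^2$ leaves, all of them minimal.
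\end{lemma}

\begin{proof}
We maintain a digraph $\Gamma$ on $V$, initially without arcs, such that $v$ beats $u$ for every arc $(v,u)$. The algorithm works in rounds. If $\Gamma$ has a directed cycle, then no ordering is regular, and we reject by Lemma~\ref{lem:regular}. Otherwise we take an ordering $v_1,\dots,v_n$ in which all arcs point forward. We explore its decision tree by depth-first search until one of the following happens.
\begin{enumerate}[(i)]
\item A non-minimal leaf is found, say at level $i$. The proof of Lemma~\ref{lem:tree}(b) gives a vertex $u\prec v_i$ that is beaten by $v_i$. The arc $(v_i,u)$ points backward, so it is new. We add it to $\Gamma$ and start the next round.
\item We have found $2n^2$ minimal leaves. Leaves of the same sign have distinct values, so we reject by Lemma~\ref{lem:regular} and Theorem~\ref{thm:main}.
\item The search ends without (i) or (ii). We output the ordering and the tree.
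\end{enumerate}
There are $\OO(n^2)$ rounds, because each round except the last adds an arc. A round visits at most $2n^2$ leaves. It thus visits $\OO(n^2)$ nodes, since every visited internal node outside the current branch has two visited children.

It remains to process a node in time $\OO(m)$. By~\eqref{eq:small}, deciding whether a node is undecided, positive, or negative takes two tests for being a CD set. For a positive leaf with value $S$, put $D=V\setminus S$. For $u\in S$, the set $S-u$ is small exactly when $u$ has a neighbor in every component of $G-S$ and is adjacent to all other vertices outside $D\cup N(D)$. For a negative leaf with value $D$ and $u\in D$, the set $D-u$ is a CD set exactly when $D\ne\{u\}$, the vertex $u$ is not a cut vertex of the graph induced by $D$, and no vertex outside $D$ has $u$ as its only neighbor in $D$. In both cases the conditions can be checked for all $u$ together in linear time.
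\end{proof}

By Lemma~\ref{lem:tree}(a), the second outcome provides the complete lists of minimal cutsets and minimal CD sets.

\begin{theorem}\label{thm:recognition}
There is a polynomial time algorithm that decides whether an arbitrary graph $G$ is connected-domishold and, if so, computes an integral CD structure of $G$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected and not complete. Run the algorithm of Lemma~\ref{lem:algorithm}. If it rejects, then $G$ is not CD, by Proposition~\ref{prop:CM}. Otherwise we obtain a system~\eqref{eq:LP} with $n+1$ unknowns, fewer than $2n^2$ inequalities, and coefficients in $\{0,\pm1\}$. By Corollary~\ref{cor:characterization}, $G$ is CD exactly when this system is feasible. Linear programming decides feasibility in polynomial time and finds a rational solution if there is one. Clearing denominators gives an integral CD structure.
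\end{proof}

\begin{remark}
The other two properties in Proposition~\ref{prop:CM} can also be tested in polynomial time. Both fail if the algorithm of Lemma~\ref{lem:algorithm} rejects. Otherwise the $1$-Sperner property can be read off the list of minimal cutsets. For $2$-asummability, it suffices to test~\eqref{eq:asummable} with $X_1,X_2$ minimal cutsets and $Y_1,Y_2$ complements of minimal CD sets.
\end{remark}

In the hereditary case no linear program is needed.

\begin{theorem}\label{thm:her-recognition}
Hereditarily CD graphs can be recognized in time $\OO(n(n+m))$.
\end{theorem}

\begin{proof}
We check item 7 of Theorem~\ref{thm:hereditary} for each component. Test chordality and compute a clique tree. For each label $S$, mark its vertices and scan all labels. By Lemma~\ref{lem:clique-tree}(c), this gives all the numbers $|S\cap T|$, and hence all inclusions between labels, in time $\OO(n(n+m))$.

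For distinct tree edges $e$ and $f$ with labels $S$ and $T$, let $\mu(e,f)$ be the least size of a label that lies on the tree path from $e$ to $f$ and is contained in $S$. For fixed $e$, one traversal of the tree computes all $\mu(e,f)$ in time $\OO(n)$. Every label on the path contains $S\cap T$. So the pair is tight exactly when $\min\{\mu(e,f),\mu(f,e)\}\le|S\cap T|+1$.
\end{proof}

\subsection{The weighted connected dominating set problem}

In the {\sc Weighted Connected Dominating Set} (WCDS) problem, the vertices of a connected graph have non-negative costs, and a CD set of least total cost is sought. The costs are unrelated to the weights of a CD structure. The problem is \NP-hard even for split graphs; see~\cite[Section~6.2]{CM}. The next theorem shows that polynomial solvability on CD graphs requires neither the bound on minimal vertex separators assumed in~\cite[Theorem~6.5]{CM} nor the chordality assumed in~\cite[Theorem~6.6]{CM}.

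\begin{theorem}\label{thm:WCDS}
Let $G$ be a connected CD graph or, more generally, a connected graph such that $\CH(G)$ is $2$-asummable. Then all minimal cutsets and all minimal CD sets of $G$ can be listed, and the WCDS problem on $G$ can be solved, in time $\OO(n^4m)$. If a CD structure or a regular ordering is given, time $\OO(n^2m)$ suffices.
\end{theorem}

\begin{proof}
Complete graphs are trivial. Otherwise Lemma~\ref{lem:algorithm} produces both lists. A CD structure yields a regular ordering by sorting. If a regular ordering is known, a single round of the algorithm suffices, by Lemma~\ref{lem:tree}(b) and Theorem~\ref{thm:main}. Since costs are non-negative, some optimal solution is a minimal CD set. Comparing the costs of the fewer than $2n^2$ candidates takes $\OO(n^3)$ arithmetic operations.
\end{proof}

\begin{remark}
The tree also counts the CD sets of each size. The complement of every CD set leads to exactly one negative leaf. The CD sets that correspond to a negative leaf at level $i$ with value $D$ are the sets $D\cup Y$ with $Y\subseteq V\setminus V_i$. So the generating function of the CD sets by size is the sum of $x^{|D|}(1+x)^{n-i}$ over the negative leaves, and for CD graphs it can be computed in polynomial time.
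\end{remark}

\section{Proof of Lemma~\ref{lem:crossing} (Crossing Lemma)}\label{sec:proof}

\begin{crossingLemma}[Crossing Lemma (restated)]
Let $G$ be a connected graph such that $\CH(G)$ is $2$-asummable, and fix a regular ordering. Let $S$ and $T$ be crossing minimal cutsets such that the last vertex of $T$ belongs to $S$. Then all components of $G-T$, except possibly one, are contained in $S$.
\end{crossingLemma}

Let $z$ be the last vertex of $T$, and put $Z=(S\cap T)-z$. Let $\mathcal A$ and $\mathcal B$ be the sets of components of $G-S$ and of $G-T$, respectively. By Lemma~\ref{lem:full}(b), the sets $T\cap A$ and $S\cap B$ are non-empty for all $A\in\mathcal A$ and $B\in\mathcal B$. Every vertex of $T\setminus S$ precedes $z$, so regularity gives that
\begin{equation}\label{eq:exchange}
S-z+y\text{ is large for every }y\in T\setminus S.
\end{equation}

We proceed through three claims. The proof of the first uses no property of $z$ other than $z\in S\cap T$ and~\eqref{eq:exchange}.

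\begin{claim}\label{cl:corner}
For every $A\in\mathcal A$ there are $y_A\in T\cap A$ and $B_A\in\mathcal B$ such that $A\cap B_A\ne\emptyset$ and the set
\[
X_A=Z\cup(S\cap B_A)\cup\{y_A\}
\]
is large.
\end{claim}

\begin{proof}
Let $G'=G-(S-z)$. By~\eqref{eq:exchange} and Lemma~\ref{lem:cut-vertex}(a), the graph $G'$ is connected and every vertex of $T\cap A$ is a cut vertex of it. Choose $y\in T\cap A$ and a component $P$ of $G'-y$ with $z\notin P$ so that $|P|$ is minimum. Every member of $\mathcal A$ other than $A$ avoids $y$ and contains a neighbor of $z$. Hence $P\subseteq A$.

Suppose that $P$ contains a vertex $y'\in T$. The graph $G'-P$ is connected, contains $z$, and avoids $y'$. So a component of $G'-y'$ that does not contain $z$ lies within $P-y'$. This contradicts the choice of $P$.

Thus $P$ avoids $T$, and it lies in some $B\in\mathcal B$. Its neighborhood in $G$ satisfies
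\[
N(P)\subseteq(S-z+y)\cap(B\cup T)=Z\cup(S\cap B)\cup\{y\}.
\]
The set $N(P)$ is a cutset, since it separates $P$ from $z$. As $P\subseteq A\cap B$, we may take $y_A=y$ and $B_A=B$.
\end{proof}

\begin{claim}\label{cl:small}
There is a vertex $s\in S\setminus T$ such that $T-z+s$ is small.
\end{claim}

\begin{proof}
Suppose not. Then~\eqref{eq:exchange}, and with it Claim~\ref{cl:corner}, also holds with the roles of $S$ and $T$ exchanged. Mark the first vertex of $T\cap A$ for each $A\in\mathcal A$, and the first vertex of $S\cap B$ for each $B\in\mathcal B$. The rest of the argument uses only Claim~\ref{cl:corner} and regularity. By symmetry, we may therefore assume that the last of all marked vertices lies in $T\cap A$ for some $A\in\mathcal A$.

Choose $B\in\mathcal B$ different from $B_A$, and let $s$ be the marked vertex of $S\cap B$. Then $s$ precedes every vertex of $T\cap A$, so $s\prec y_A$. Also $s\notin X_A$. By regularity, $X_A-y_A+s$ is large. But this set is contained in $S-z$, contrary to the minimality of $S$.
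\end{proof}

\begin{claim}\label{cl:opposite}
Let $A,A'\in\mathcal A$ be distinct, and let $B'\in\mathcal B$ be different from $B_A$. Then $A'\cap B'=\emptyset$.
\end{claim}

\begin{proof}
Suppose that $A'\cap B'\neq\emptyset$. Its neighborhood lies in $(A'\cup S)\cap(B'\cup T)$, and hence in
\[
X'=(S\cap T)\cup(T\cap A')\cup(S\cap B').
\]
This neighborhood separates $A'\cap B'$ from $A$, so $X'$ is large. The sets $X_A$ and $X'$ are contained in $S\cup T$. Their intersection is $Z$, because $A\ne A'$ and $B_A\ne B'$. With $s$ as in Claim~\ref{cl:small}, we obtain
\[
\chi^{X_A}+\chi^{X'}\ \le\ \chi^{S\cup T}+\chi^{Z}\ =\ \chi^{S}+\chi^{T-z}\ =\ \chi^{S-s}+\chi^{T-z+s}.
\]
The set $S-s$ is small by the minimality of $S$, and $T-z+s$ is small by Claim~\ref{cl:small}. This contradicts $2$-asummability.
\end{proof}

We can now finish the proof. For distinct $A,A'\in\mathcal A$, Claim~\ref{cl:corner} gives $A'\cap B_{A'}\neq\emptyset$, so Claim~\ref{cl:opposite} forces $B_{A'}=B_A$. Thus all the components $B_A$ are equal to one component $B^*$. Let $B'\in\mathcal B$ be different from $B^*$. For each $A'\in\mathcal A$ there is some $A\in\mathcal A$ with $A\ne A'$, and Claim~\ref{cl:opposite} gives $A'\cap B'=\emptyset$. So $B'$ meets no component of $G-S$, that is, $B'\subseteq S$. \qed

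\end{document}
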